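\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand\diff{\,\mathrm{d}}
\newcommand\ind{\mathbf{1}}

\begin{document}

\title{Combining any number of partially redundant gravitational-wave searches
with a bounded loss of sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational-wave data are analyzed by several searches whose correlations are
poorly known. Ranking each event by its largest likelihood ratio, or by its
smallest false alarm rate, can leave a combination of $n$ searches with only
$1/n$ of the visible volume of the best one. We construct a randomized ranking
whose loss does not depend on $n$. Its false alarm rate is valid for every
background consistent with the available measurements. At all thresholds
simultaneously, it keeps at least $82\%$ of the largest volume that any
combination tuned to that threshold could guarantee. We prove that no method can
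promise more than $\sqrt3/2\approx86.6\%$, and that no deterministic method can
promise more than $62\%$. Two related rankings replace the trials factor $n$ by
$e$ in general, and by $e/2$ when the volume is convex in the logarithm of the
false alarm rate. Both factors are the smallest possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Mergers of black holes and neutron stars are now observed routinely by the LIGO,
Virgo and KAGRA network. Several template-based and un-modeled searches examine
each stretch of data. They find overlapping sets of signals and respond
differently to non-Gaussian noise. An astronomer who reads an alert or a
catalog, however, needs a single significance for each event.

Biswas \textit{et al.}~\cite{Biswas} proposed to rank an event by the largest of
the likelihood ratios that the searches assign to it. In their simulations with
LIGO S4 data, the combination was about as sensitive as the best of four
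searches, or more so. They noted that this cannot hold in every case, but did
not bound the possible loss. Present catalogs likewise keep the most significant
result for each event~\cite{Ashton,Moustakidis}. The resulting false alarm rate
can be made valid by multiplying it by the number of searches,
$n$~\cite{Banagiri}. For concave sensitivity curves this preserves at least
$1/n$ of the visible volume of the best search. In the worst case, neither rule
does better.

More recent methods learn the joint response of the searches, either by density
estimation~\cite{Banagiri} or with trained
classifiers~\cite{Ashton,Malz,Moustakidis}. They show gains on mock data, and
conformal prediction has been used to calibrate their
output~\cite{Ashton,Malz}. These methods need a representative sample of joint
noise events, which is costly to produce. The studies in Refs.~\cite{Banagiri}
and \cite{Ashton} report only 12 and 66 noise triggers, respectively, that were
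shared between searches. To our knowledge, none of these methods comes with a
lower bound on its sensitivity.

In this paper we give a method that does. Its benchmark at each false alarm rate
is the best of \textit{all} combination rules that can be certified from the
available measurements. The difficulty is that the best rules for different
thresholds need not be nested. An event can pass at one false alarm per century
and fail at one per year, so that these rules assign it no significance. We show
how to merge them into one ranking at a cost of at most $18\%$ in volume, for any
number of searches and any correlations. We also show that a cost approaching
$13.4\%$ is sometimes unavoidable. All of our results are analytic.

Section~\ref{sec:method} defines the statistic, states its guarantees and
relates it to earlier work. Section~\ref{sec:apply} gives its explicit form for
two kinds of injection campaign and compares it with the maximum
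likelihood-ratio statistic. The guarantees are derived in
Appendix~\ref{app:lower}, the limits that apply to every method in
Appendix~\ref{app:upper}, and the effect of a finite injection set in
Appendix~\ref{app:finite}.

\section{Method for combining searches}
\label{sec:method}

Simultaneous triggers are grouped into an event $x=(r_1,\ldots,r_n)$. Here $r_i$
is the output of search $i$, with $r_i=\emptyset$ if that search gave no
trigger, and at least one search has triggered. Outputs are stored with finite
precision, so we take the set of possible events to be finite. None of our
constants depends on its size.

Let $B(x)$ be the rate at which noise produces the event $x$. Let $Q(x)$ be the
rate at which the targeted population produces it, divided by the source rate
density, so that $Q$ has units of volume. Usually neither function is known
completely. We assume only that $B\in\mathcal B$ and $Q\in\mathcal Q$, where
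$\mathcal B$ and $\mathcal Q$ are arbitrary nonempty bounded sets that express
what has been measured. For example, $\mathcal B$ may contain every joint
background that agrees with the separate time slides of the searches.

A \textit{selection} is a function $\phi(x)\in[0,1]$, the probability of
accepting $x$. Its guaranteed false alarm rate and visible volume are
\begin{equation}
\begin{split}
F(\phi)&=\sup_{B\in\mathcal B}\sum_x\phi(x)B(x)\,,\\
V(\phi)&=\inf_{Q\in\mathcal Q}\sum_x\phi(x)Q(x)\,.
\end{split}
\label{eq:FV}
\end{equation}
The largest volume that can be guaranteed at false alarm rate $\alpha$ is
\begin{equation}
V^*(\alpha)=\max\{V(\phi):F(\phi)\le\alpha\}\,.
\label{eq:Vstar}
\end{equation}
The maximum includes every single search, every logical combination of searches,
and every threshold on a trained classifier of $x$. It may be attained by a
different method at each $\alpha$.

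A \textit{ranking} assigns to each event a combined false alarm rate
$f(x,U)\in[0,\infty]$. The number $U$ is uniform on $(0,1)$ and is drawn once
for each event, independently of the data. The threshold $\alpha$ gives the
selection $\psi_\alpha(x)=\Pr[f(x,U)\le\alpha]$, which is nondecreasing in
$\alpha$. We call the ranking \textit{valid} if $F(\psi_\alpha)\le\alpha$ for all
$\alpha>0$. Its sensitivity curve is $V_{\rm c}(\alpha)=V(\psi_\alpha)$.

For each $\lambda>0$, choose a selection\footnote{\label{fn}Any choice that is
measurable in $\lambda$ will do. One is the maximizer of smallest Euclidean
norm. It is the limit, as $\eta\to0^+$, of the unique maximizer obtained after
subtracting $\eta\|\phi\|^2$, which is continuous in $\lambda$. The same remark
applies to $\chi_t$ in Eq.~(\ref{eq:rateladder}).}
\begin{equation}
\phi_\lambda\in\mathop{\rm arg\,max}_\phi\,[V(\phi)-\lambda F(\phi)]\,.
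\label{eq:philambda}
\end{equation}
If $B$ and $Q$ were known, $\phi_\lambda$ would accept the events whose
likelihood ratio $Q/B$ exceeds $\lambda$. In general, $\lambda$ still plays the
role of a likelihood-ratio threshold, but the $\phi_\lambda$ need not be nested.
We define the \textit{accumulated likelihood-ratio statistic} by
\begin{equation}
R(x,U)=\sup\Big\{\lambda>0:\int_\lambda^\infty\!\phi_\mu(x)\frac{\diff\mu}{\mu}
\ge LU\Big\}\,,
\label{eq:R}
\end{equation}
with $L=0.865$, and $R=0$ if the set is empty. In words, we lower the threshold
from infinity and add up the logarithmic length of the thresholds that the event
passes. Its rank is the threshold at which the total reaches $LU$. The combined
false alarm rate is
\begin{equation}
f=A(R)\,,\qquad
A(\lambda)=\frac1L\int_\lambda^\infty\!F(\phi_\mu)\frac{\diff\mu}{\mu}\,,
\label{eq:A}
\end{equation}
with $f=\infty$ for $R=0$ and $f=0$ for $R=\infty$. No additional time slides
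are needed to compute it.

Our main result is that, \textit{for every $n$, $\mathcal B$ and $\mathcal Q$,
this ranking is valid and satisfies}
\begin{equation}
V_{\rm c}(\alpha)\ge0.82\,V^*(\alpha)\quad\text{for all }\alpha>0\,.
\label{eq:main}
\end{equation}

The cost of combining searches is often quoted as a trials factor instead. For
that purpose, let $\chi_t$ be a selection that attains $V^*(t)$. Fix $\ell>0$
and set
\begin{equation}
\psi_\alpha(x)=\min\Big\{1,\frac1\ell\int_0^{\ell\alpha}\!\chi_t(x)
\frac{\diff t}{t}\Big\}\,.
\label{eq:rateladder}
\end{equation}
This function is continuous and nondecreasing in $\alpha>0$, so it comes from
the ranking $f=\inf\{\alpha>0:\psi_\alpha(x)\ge U\}$. That ranking is also
valid. For $\ell=1$ it satisfies
\begin{equation}
V_{\rm c}(e\alpha)\ge V^*(\alpha)\quad\text{for all }\alpha>0\,.
\label{eq:e}
\end{equation}
For $\ell=2$ it satisfies
\begin{equation}
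V_{\rm c}(e\alpha/2)\ge h(\alpha)
\label{eq:ehalf}
\end{equation}
for every $\alpha$ and every curve $h(t)$ that, on the interval
$[\alpha/e,e\alpha]$, is at most $V^*(t)$ and is convex in $\ln t$.

The convexity condition holds in the usual models of a search. With a threshold
$\varrho$ on the signal-to-noise ratio, the volume scales as $\varrho^{-3}$. A
Gaussian background then gives $h\propto[\ln(t_0/t)]^{-3/2}$ for $t<t_0$, and a
power-law background gives $h\propto t^\gamma$. Both curves are convex in
$\ln t$. Any number of such searches can therefore be combined with a trials
factor of $e/2\approx1.36$.

There is little room to improve these results. Suppose that the signal
distribution of each search is known, but their joint distribution is not. We
prove the following statements in Appendix~\ref{app:upper}. They hold whether or
not the joint background is known.
\begin{enumerate}
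\item For every $n$ there are $n$ searches for which a valid ranking with
$V_{\rm c}\ge\rho V^*$ at all thresholds must have
\begin{equation}
\rho\le1-\Big(1-\frac1n\Big)\Big(1-\frac{\sqrt3}2\Big)\,.
\label{eq:limit}
\end{equation}
Thus $0.82$ cannot be replaced by any number above $\sqrt3/2$.
\item No method attains Eq.~(\ref{eq:e}) for all $n$ with a constant below $e$,
or Eq.~(\ref{eq:ehalf}) with a constant below $e/2$.
\item A ranking that does not use $U$ cannot guarantee
$\rho>(\sqrt5-1)/2\approx0.618$, even for $n=2$.
\end{enumerate}
Equation~(\ref{eq:limit}) also shows that the criterion of Ref.~\cite{Biswas},
that the combination be no less sensitive than any of its members, cannot always
be met with this information by any statistic. The third statement shows that
randomization is necessary for Eq.~(\ref{eq:main}).

Several ingredients of the method are known. Choosing the best classifier at
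each operating point is the convex hull method of Provost and
Fawcett~\cite{Provost}, and resembles the ``single combination'' upper limit of
Sutton~\cite{Sutton}. De Oliveira, Ishii and Lin~\cite{deOliveira} proved that
the best single source is optimal for a binary decision between two states when
correlations are unknown. Rules for merging arbitrarily dependent $p$-values,
including randomized rules, were developed in Refs.~\cite{Vovk,Gasparin}. That
optimal tests of composite hypotheses may fail to be nested is
classical~\cite{Lehmann}.

Equation~(\ref{eq:rateladder}) is an adaptation of the randomly shifted
geometric grid used in online bidding. The optimal competitive ratio for that
problem is $e$~\cite{Chrobak}, and Eq.~(\ref{eq:e}) and its optimality carry this
result over to searches. The closest analog of Eq.~(\ref{eq:main}) is in
incremental maximization, where Disser \textit{et al.}~\cite{Disser} attain a
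fraction $1/1.772$ of the optimum and exclude fractions above $1/1.447$. Their
budget must hold for every random draw, whereas a false alarm rate is an
average. Our constant comes from using this freedom and from accumulating in the
likelihood ratio rather than in the budget. We are not aware of earlier versions
of Eqs.~(\ref{eq:R}), (\ref{eq:main}), (\ref{eq:ehalf}) or (\ref{eq:limit}).

\section{Applying the accumulated likelihood-ratio statistic}
\label{sec:apply}

To use Eq.~(\ref{eq:R}) one needs the selections $\phi_\lambda$. We obtain them
in two situations, neither of which requires a joint background.

\subsection{Separate injections}
\label{sec:separate}

Suppose that each search supplies its own noise rates $B_i(r)$ and signal
volumes $Q_i(r)$, and hence its likelihood ratio $\Lambda_i=Q_i/B_i$. These are
the inputs to the statistic of Ref.~\cite{Biswas}. Let $\mathcal B$ and
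$\mathcal Q$ contain all joint distributions with these marginals. Writing
$y_+=\max(y,0)$, define
\begin{equation}
G_i(\lambda)=\sum_{r\ne\emptyset}\big[Q_i(r)-\lambda B_i(r)\big]_+\,.
\label{eq:Gi}
\end{equation}
Let $I_i$ be the set of $\lambda$ at which search $i$ has the largest $G_i$,
with ties broken by index. For $\lambda\in I_i$, Eq.~(\ref{eq:philambda}) is
solved by accepting the events in which search $i$ has a trigger with
$\Lambda_i>\lambda$. This is the best-source result of Ref.~\cite{deOliveira}.
We verify it for event rates in Appendix~\ref{app:upper}.

The statistic $R$ is therefore the largest $\lambda$ for which
\begin{equation}
\sum_{i:\,r_i\ne\emptyset}\ \int_{I_i\cap(\lambda,\Lambda_i(r_i))}
\frac{\diff\mu}{\mu}\ge LU\,.
\label{eq:explicit}
\end{equation}
By comparison, $\max_i\Lambda_i$ is the highest threshold that any search
passes. Equation~(\ref{eq:explicit}) makes two changes. A search counts only at
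thresholds where it is the best one, and an event must pass over a finite range
of such thresholds. A search that is never the best has no effect on the result.

\subsection{Common injections}
\label{sec:common}

With separate injections one cannot exclude that all searches see the same
signals, so no gain from complementarity can be guaranteed. If the searches
analyze a common injection set, $Q$ is measured and $V^*$ includes that gain.

Let the output $r_i$ be the false alarm rate reported by search $i$, rounded up
to a grid $0<t_1<\cdots<t_M$, with $\emptyset$ read as infinity. Let
$\mathcal B$ contain every background in which the events with $r_i\le t_j$ have
total rate at most $t_j$, for all $i$ and $j$. By linear programming duality,
$F(\phi)$ is the minimum of $\sum_{ij}w_{ij}t_j$ over weights $w_{ij}\ge0$ such
that $\sum_{ij}w_{ij}\ind[r_i\le t_j]\ge\phi(x)$ for all $x$. Any selection can
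thus be replaced by one of the form
\begin{equation}
\phi^w(x)=\min\Big\{1,\sum_{ij}w_{ij}\ind[r_i\le t_j]\Big\}
\label{eq:vote}
\end{equation}
without raising $F$ or lowering $V$. This representation is the counterpart for
rates of those in Refs.~\cite{Vovk,Gasparin}.

Suppose that $N$ independent injections are drawn from the targeted population
in a volume $V_0$ and produce the outputs $x_1,\ldots,x_N$. A missed injection
has $\phi^w=0$. We estimate $\phi_\lambda$ by maximizing
\begin{equation}
\frac{V_0}N\sum_{s=1}^N\phi^w(x_s)-\lambda\sum_{ij}w_{ij}t_j\,.
\label{eq:LP}
\end{equation}
With one auxiliary variable for each injection, this is a linear program in
$nM+N$ variables. The parameter $\lambda$ enters only the objective, so the
solution can be taken piecewise constant in $\lambda$. The integrals in
Eqs.~(\ref{eq:R}) and (\ref{eq:A}) are then finite sums.

The resulting ranking is valid whatever the injections are, even if the
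population model is wrong. If the model is right, then with probability at least
$1-\delta$ over the injections,
\begin{equation}
\begin{split}
V_{\rm c}(\alpha)&\ge0.82\,V^*(\alpha)-2\epsilon\quad\text{for all }\alpha>0\,,\\
\epsilon&=V_0\bigg[\frac{2n}{\sqrt N}+\sqrt{\frac{\ln(2/\delta)}{2N}}\bigg]\,,
\end{split}
\label{eq:finite}
\end{equation}
as shown in Appendix~\ref{app:finite}. No $n$-dimensional density is estimated,
and the number of injections needed grows at most quadratically with $n$. A
trained classifier whose background has been measured can be included as one
more search. The guarantee then holds against that classifier as well, with the
same constant $0.82$.

\subsection{Comparison with the maximum likelihood-ratio statistic}
\label{sec:compare}

We compare the methods in two solvable models. Their smooth distributions are to
be understood as limits of finely binned ones.

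In the first model, all $n$ searches give each signal the same rank, and each
has the sensitivity curve $\alpha^\gamma$, with $0<\gamma<1$. No two of them
respond to the same noise artifact. A trigger with false alarm rate $t$ has
likelihood ratio $\gamma t^{\gamma-1}$. The ratio of cumulative rates is
$t^{\gamma-1}$, and a ratio of this kind is used in the simulations of
Ref.~\cite{Biswas}. Both decrease with $t$, so maximizing either one is the same
as taking the smallest false alarm rate. A threshold $t$ admits noise at the rate
$nt$ and signals with volume $t^\gamma$. At a combined rate $\alpha$, therefore,
\begin{equation}
\frac{V_{\max}(\alpha)}{\alpha^\gamma}=n^{-\gamma}\,,
\label{eq:maxloss}
\end{equation}
which tends to $1/n$ as $\gamma\to1$. Synchronized time slides do not remove this
loss, because $nt$ is the true rate.

Other symmetric rules for merging false alarm rates have the same worst case. If
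such a rule is valid for disjoint backgrounds, it can spend at most $\alpha/n$
on the events seen by a given search alone. When only that search is sensitive,
the rule retains at most the fraction $n^{-\gamma}$.

In contrast, Eq.~(\ref{eq:main}) guarantees $0.82$ for all $n$ and $\gamma$.
Inserting $V^*(t)\ge t^\gamma$ into Eq.~(\ref{eq:window}) below shows that the
ranking~(\ref{eq:rateladder}) with $\ell=2$ retains at least
\begin{equation}
\Big(\frac2e\Big)^{\gamma}\,\frac{\sinh\gamma}{\gamma}\,.
\label{eq:powerlaw}
\end{equation}
Table~\ref{tab} lists some values. The difference is modest for Gaussian noise
and large when the background has a heavy tail.

\begin{table}
\caption{Fraction of the volume of the best search that is retained in the first
model. The value $\gamma=0.05$ is close to the local slope for Gaussian noise at
$\varrho=8$. A cumulative noise rate proportional to $\varrho^{-k}$ gives
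$\gamma=3/k$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\gamma$ & $0.05$ & $0.25$ & $0.5$ & $\to1$\\
\hline
Eq.~(\ref{eq:maxloss}), $n=4$ & 0.933 & 0.707 & 0.500 & 0.250\\
Eq.~(\ref{eq:powerlaw}), any $n$ & 0.985 & 0.936 & 0.894 & 0.865\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the second model, four searches have disjoint backgrounds and common
injections. Each signal is found by a uniformly random pair of them, and both
report the same false alarm rate. The signals reported at rate $t$ or lower have
volume $\sqrt t$. Each search alone then has volume $\sqrt\alpha/2$, and so does
the maximum likelihood-ratio statistic. Now give each search the weight $1/2$ at
$t=\alpha/2$ in Eq.~(\ref{eq:vote}). This selection has $F\le\alpha$ and volume
$\sqrt{\alpha/2}$. By Eq.~(\ref{eq:main}), our statistic exceeds both the best
search and the maximum likelihood-ratio statistic at every threshold, by a factor
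of at least $0.82\sqrt2>1.15$.

\section{Conclusions}
\label{sec:conclusions}

The penalty for analyzing the same data with many methods need not grow with
their number. The accumulated likelihood-ratio statistic gives each event one
false alarm rate, which is valid without a joint background. At every threshold
it keeps at least $82\%$ of the best volume that can be certified, whereas the
maximum likelihood-ratio and minimum false alarm rate rules may keep only $1/n$.
Expressed as a trials factor, the smallest penalty that can be guaranteed for
all $n$ is exactly $e$ in general, and exactly $e/2$ for curves that are convex
in the logarithm of the false alarm rate.

We have not determined the best constant for the volume. It lies between $0.82$
and $\sqrt3/2$. The upper limit was proved for separate injections, and a larger
constant may be attainable with common ones. Our guarantees concern the worst
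case allowed by the measurements, and we have not tested the statistic on
detector data. On a particular data set another ranking may do better. In
particular, if $B$ and $Q$ are both known, the selections $\phi_\lambda$ are
nested and the multivariate likelihood ratio should be used directly. Finally,
the seed that generates $U$ must be fixed before the data are examined.

\appendix

\section{Sensitivity of the combined search}
\label{app:lower}

The functionals in Eq.~(\ref{eq:FV}) are defined for all nonnegative functions
of $x$, and both are monotone. Since $F$ is a supremum of linear functionals and
$V$ is an infimum,
\begin{equation}
\begin{split}
F\Big(\int\!\phi_s\diff\nu(s)\Big)&\le\int\!F(\phi_s)\diff\nu(s)\,,\\
V\Big(\int\!\phi_s\diff\nu(s)\Big)&\ge\int\!V(\phi_s)\diff\nu(s)
\end{split}
\label{eq:jensen}
\end{equation}
for any positive measure $\nu$. We use the convention $0\cdot\infty=0$.

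We first derive Eq.~(\ref{eq:main}). The integral in Eq.~(\ref{eq:R}) is either
infinite for all $\lambda$, or continuous and nonincreasing in $\lambda$. Hence
$R\ge\lambda$ exactly when that integral is at least $LU$. The probability of
this is
\begin{equation}
\Psi_\lambda(x)=\min\Big\{1,\frac1L\int_\lambda^\infty\!\phi_\mu(x)
\frac{\diff\mu}\mu\Big\}\,.
\end{equation}
Dropping the minimum and using Eq.~(\ref{eq:jensen}) gives
\begin{equation}
F(\Psi_\lambda)\le A(\lambda)\,.
\label{eq:Fbound}
\end{equation}
The part of the integral between $\lambda$ and $\lambda e^L$ is at most $L$, so
$\Psi_\lambda$ is at least $1/L$ times that part. Therefore
\begin{equation}
V(\Psi_\lambda)\ge W(\lambda)\equiv\frac1L\int_\lambda^{\lambda e^L}\!
V(\phi_\mu)\frac{\diff\mu}\mu\,.
\label{eq:W}
\end{equation}

To compare $W$ with $A$, we express both through one positive measure. Let
$a(\lambda)=F(\phi_\lambda)$ and $G(\lambda)=V(\phi_\lambda)-\lambda a(\lambda)$.
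By Eq.~(\ref{eq:philambda}), $G$ is a maximum of nonincreasing affine functions
of $\lambda$, one of which is zero. It is thus convex, nonincreasing and
nonnegative, and $-a(\lambda)$ is a subgradient at $\lambda$. It follows that $a$
is nonincreasing and that
\begin{equation}
G(\lambda)=G_\infty+\int_\lambda^\infty\!a(\mu)\diff\mu\,,\qquad G_\infty\ge0\,.
\end{equation}
In particular, $a(\mu)\to0$ as $\mu\to\infty$. There is then a positive measure
$m$ on $(0,\infty)$ with $a(\mu)=m((\mu,\infty))$ for all but countably many
$\mu$. In terms of $m$,
\begin{align}
G(\lambda)&=G_\infty+\int(\kappa-\lambda)_+\diff m(\kappa)\,,
\label{eq:Gm}\\
V(\phi_\mu)&=G_\infty+\int\kappa\,\ind[\kappa>\mu]\diff m(\kappa)\,,
\end{align}
where the second line holds for almost every $\mu$. Put $u=\ln(\kappa/\lambda)$.
Exchanging the order of integration in Eqs.~(\ref{eq:A}) and (\ref{eq:W}) gives
\begin{align}
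A(\lambda)&=\int\frac{u_+}L\diff m(\kappa)\,,\label{eq:Am}\\
W(\lambda)&=G_\infty+\int\kappa\min\Big\{1,\frac{u_+}L\Big\}\diff m(\kappa)\,.
\label{eq:Wm}
\end{align}
Both are finite, because $a$ is integrable at infinity and $V$ is bounded.

The problem now reduces to an inequality in one variable. With $\rho=0.82$ and
$L=0.865$, we claim that for all real $u$,
\begin{equation}
\min\Big\{1,\frac{u_+}L\Big\}-\frac{u_+}L\,e^{-u}\ge(\rho-e^{-u})_+\,.
\label{eq:scalar}
\end{equation}
For $u\le0$ both sides vanish.

For $0<u\le L$ the left side is nonnegative, so it suffices to show that
$(1-u/L)(1-e^{-u})\le0.18$. From $\tanh(u/2)\le u/2$ we have
$1-e^{-u}\le2u/(2+u)$. It is therefore enough that
\begin{equation}
\frac2Lu^2-1.82\,u+0.36\ge0\,.
\end{equation}
This holds because $1.82^2=3.3124$ is less than $2.88/L=3.329\ldots$, so the
discriminant is negative.

For $u>L$ we have $e^{-u}<\rho$, and Eq.~(\ref{eq:scalar}) becomes
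$(u/L-1)e^{-u}\le0.18$. The left side is largest at $u=L+1$, where it equals
$e^{-1-L}/L=0.1790\ldots$. This proves Eq.~(\ref{eq:scalar}).

Multiply Eq.~(\ref{eq:scalar}) by $\kappa$, use $\kappa e^{-u}=\lambda$, and
integrate against $m$. Equations~(\ref{eq:Gm}), (\ref{eq:Am}) and (\ref{eq:Wm}),
together with $G_\infty\ge\rho G_\infty$, give
\begin{equation}
W(\lambda)-\lambda A(\lambda)\ge\rho\,G(\lambda/\rho)\,.
\end{equation}
The definition of $G$ implies $G(\lambda/\rho)\ge V^*(\alpha)-\lambda\alpha/\rho$
for every $\alpha\ge0$. Choosing $\alpha=A(\lambda)$ cancels the terms
proportional to $\lambda$ and leaves
\begin{equation}
W(\lambda)\ge\rho\,V^*\big(A(\lambda)\big)\,.
\label{eq:Wfinal}
\end{equation}

Suppose that $a$ is not identically zero. Then $A$ is continuous, is strictly
decreasing wherever it is positive, and runs from $\infty$ to $0$. Each
$\alpha>0$ equals $A(\lambda)$ for a unique $\lambda$, and $f\le\alpha$ is
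equivalent to $R\ge\lambda$. Thus $\psi_\alpha=\Psi_\lambda$.
Equation~(\ref{eq:Fbound}) gives validity, and Eqs.~(\ref{eq:W}) and
(\ref{eq:Wfinal}) give Eq.~(\ref{eq:main}).

If instead $a\equiv0$, then $G\equiv G_\infty$, and letting $\lambda\to0$ in
$V^*(\alpha)\le G(\lambda)+\lambda\alpha$ gives $V^*\le G_\infty$. In this case
$\psi_\alpha=\lim_{\lambda\to0}\Psi_\lambda$ has $F=0$ and $V\ge G_\infty$, so
both claims again hold.

We turn to the ranking~(\ref{eq:rateladder}). Since $F(\chi_t)\le t$,
Eq.~(\ref{eq:jensen}) gives
$F(\psi_\alpha)\le\ell^{-1}\int_0^{\ell\alpha}\!\diff t=\alpha$. Keeping only the
uppermost interval of logarithmic length $\ell$, as in Eq.~(\ref{eq:W}), gives
\begin{equation}
V_{\rm c}(\alpha)\ge\frac1\ell\int_{\ell\alpha e^{-\ell}}^{\ell\alpha}\!
V^*(t)\frac{\diff t}t\,.
\label{eq:window}
\end{equation}
For $\ell=1$ the right side is at least $V^*(\alpha/e)$, because $V^*$ is
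nondecreasing. This is Eq.~(\ref{eq:e}). For $\ell=2$,
\begin{equation}
V_{\rm c}(e\alpha/2)\ge\frac12\int_{-1}^1\!h(\alpha e^s)\diff s\ge h(\alpha)
\end{equation}
by Jensen's inequality, which is Eq.~(\ref{eq:ehalf}).

\section{Limits on any ranking statistic}
\label{app:upper}

We work in the setting of Section~\ref{sec:separate}. For a selection $\phi$,
let $\phi^{(i)}(r)$ be its value on the event in which search $i$ reports $r$ and
no other search triggers. One allowed background consists entirely of such
events, so
\begin{equation}
F(\phi)\ge\sum_{i,r}\phi^{(i)}(r)B_i(r)\,.
\label{eq:disjoint}
\end{equation}
This is the only background that we use. The limits below therefore hold even if
it is known to be the true one.

For the signals, choose functions $0\le E_i(r)\le Q_i(r)$ and a number $\theta$
with $\sum_rE_i(r)\le\theta$ for all $i$. For each $i$, divide the interval
$[0,\theta]$ into pieces of length $E_i(r)$ labeled $r$, and label the remainder
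$\emptyset$. Each point of the interval now carries $n$ labels. Give each event
a volume equal to the length of the set of points that carry its labels. Then
assign the remaining volume $Q_i-E_i$ to events seen by search $i$ alone. The
result has the required marginals, so
\begin{equation}
V(\phi)\le\theta+\sum_{i,r}\phi^{(i)}(r)\,[Q_i(r)-E_i(r)]\,.
\label{eq:overlay}
\end{equation}

Take first $E_i=(Q_i-\lambda B_i)_+$ and $\theta=\max_iG_i(\lambda)$. Then
$Q_i-E_i\le\lambda B_i$, and Eqs.~(\ref{eq:disjoint}) and (\ref{eq:overlay}) give
$V(\phi)-\lambda F(\phi)\le\max_iG_i(\lambda)$. The selection described in
Section~\ref{sec:separate} attains this value, so it solves
Eq.~(\ref{eq:philambda}).

Now let search $k=1,\ldots,n$ produce a single kind of trigger, with noise rate
$b^k$ and signal volume $v_k$, where $b>1$. Using search $k$ alone shows that
$V^*(b^k)\ge v_k$. Consider any valid ranking and any $c>0$. Let $x_{kj}$ be the
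probability that it accepts, at the threshold $cb^j$, an event seen only by
search $k$. With $x_{k0}=0$, the increments $d_{ki}=x_{ki}-x_{k,i-1}$ are
nonnegative. Equation~(\ref{eq:disjoint}) gives
\begin{equation}
s_j\equiv\sum_kb^kx_{kj}\le cb^j\,.
\end{equation}
For any $\theta_j\ge0$, Eq.~(\ref{eq:overlay}) with $E_k=\min(v_k,\theta_j)$
gives
\begin{equation}
V_{\rm c}(cb^j)-\theta_j\le\sum_kx_{kj}(v_k-\theta_j)_+\,.
\label{eq:level}
\end{equation}
Suppose that weights $\omega_j\ge0$ and a constant $H$ satisfy
\begin{equation}
\sum_{j=i}^n\omega_j(v_k-\theta_j)_+\le Hb^{k-i}\quad\text{for all }i,k\,.
\label{eq:cert}
\end{equation}
Multiply Eq.~(\ref{eq:level}) by $\omega_j$, insert
$x_{kj}=\sum_{i\le j}d_{ki}$, and sum over $j$. We obtain
\begin{equation}
\begin{split}
\sum_j\omega_j[V_{\rm c}(cb^j)-\theta_j]
&\le H\sum_{i=1}^n\frac{s_i-s_{i-1}}{b^i}\\
&=H\Big[\Big(1-\frac1b\Big)\sum_{i=1}^{n-1}\frac{s_i}{b^i}
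+\frac{s_n}{b^n}\Big]\\
&\le cH\Big[n-\frac{n-1}b\Big]\,.
\end{split}
\label{eq:master}
\end{equation}
This is a duality argument of the type used for online bidding in
Ref.~\cite{Chrobak}. If $b=e^\delta$, the last bracket is at most $n\delta+1$.
Three choices of parameters give the first two statements of
Section~\ref{sec:method}.

\textit{Visible volume.} Let $g=1+\sqrt3$, $b=g+2$ and $c=1$. Take $v_k=g^k$,
$\theta_j=g^{j-1}$ and $\omega_j=g^{-j}$. The left side of Eq.~(\ref{eq:cert})
vanishes for $k<i$. For $p=k-i\ge0$ it equals
\begin{equation}
H_p=\sum_{q=0}^p(g^q-g^{-1})\,.
\end{equation}
Each term is at least $H_0$, so $(p+2)H_0\le2H_p$. Hence
\begin{equation}
H_{p+1}=gH_p+(p+2)H_0\le bH_p\,,
\end{equation}
and Eq.~(\ref{eq:cert}) holds with $H=H_0=1-1/g$. If
$V_{\rm c}(b^j)\ge\rho v_j$ for all $j$, Eq.~(\ref{eq:master}) gives
\begin{equation}
\rho\le1-\Big(1-\frac1n\Big)\frac{g-1}{g(g+2)}\,.
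\end{equation}
The last fraction equals $1-\sqrt3/2$, which proves Eq.~(\ref{eq:limit}). Only
the volumes of the single searches were used as the benchmark.

\textit{Trials factor $e$.} For $0<\delta<1$, take $b=e^\delta$,
$v_k=1-\delta^k$, $\theta_j=1-\delta^{j-1}$ and $\omega_j=\delta^{1-j}$. Each term
in Eq.~(\ref{eq:cert}) is at most one, and it vanishes for $j>k$. The sum is
thus at most $(k-i+1)_+$. Since $y\le e^{y-1}$ for all $y$, we may take
$H=e^{\delta-1}/\delta$. If $V_{\rm c}(cb^j)\ge v_j$ for all $j$, then
\begin{equation}
n(1-\delta)\le c\,e^{\delta-1}(n+1/\delta)\,.
\end{equation}
Letting $n\to\infty$ and then $\delta\to0$ gives $c\ge e$.

\textit{Trials factor $e/2$.} Let $\delta=1/K$ for a positive integer $K$, and
let $n>2K$. Take $b=e^\delta$ and $v_k=(k+1)\delta$. The curve $h(t)=\ln t$ is
then at most $V^*(t)$ on $[b,b^n]$. Equation~(\ref{eq:ehalf}), with $c$ in place
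of $e/2$, would require $V_{\rm c}(cb^j)\ge j\delta$ for $K<j\le n-K$. For these
$j$ take $\omega_j=1$ and $\theta_j=v_j-1$. For the others take
$\omega_j=\theta_j=0$.

Put $p=k-i+K$. The left side of Eq.~(\ref{eq:cert}) vanishes if $p<0$. Otherwise
it is at most
\begin{equation}
\frac{\delta p(p+1)}2\le\frac{[\delta(p+1)]^2}{2\delta}
\le\frac{2e^{\delta-1}}\delta\,b^{k-i}\,,
\end{equation}
where we used $y^2\le4e^{y-2}$ for $y\ge0$. Equation~(\ref{eq:master}) becomes
\begin{equation}
(n-2K)(1-\delta)\le2c\,e^{\delta-1}(n+1/\delta)\,.
\end{equation}
The same limits now give $c\ge e/2$.

\textit{Deterministic rankings.} Let $\tau=(\sqrt5-1)/2$, so that
$1/(1+\tau)=\tau$. Take two searches with total noise rates $1$ and $3$ and with
constant likelihood ratios $1$ and $\tau$. Their outputs may be divided into
arbitrarily fine bins. Then $V^*(1)\ge1$, and $V^*(\alpha)\ge\tau\alpha$ for
$\alpha\le3$.

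For a valid deterministic ranking, let
$y_i(\alpha)=\sum_r\psi_\alpha^{(i)}(r)B_i(r)$. These functions are
nondecreasing, with $y_1\le1$ and $y_1+y_2\le\alpha$. Apply
Eq.~(\ref{eq:overlay}) with $E_i=\psi^{(i)}_\alpha Q_i$. The sum in that equation
vanishes because $\psi_\alpha$ takes only the values $0$ and $1$. Thus
\begin{equation}
V_{\rm c}(\alpha)\le\max\{y_1(\alpha),\tau y_2(\alpha)\}\,.
\end{equation}
Suppose that $V_{\rm c}\ge\rho V^*$ with $\rho>\tau$. At $\alpha=1$ this forces
$y_1(1)\ge\rho$. Hence $\alpha_0=\sup\{\alpha:y_1(\alpha)\ge\rho\tau\alpha\}$
satisfies $1\le\alpha_0\le\tau^{-2}<3$. For $\alpha_0<\alpha\le3$ we have
$y_1(\alpha)<\rho\tau\alpha$, so $y_2(\alpha)\ge\rho\alpha$. Monotonicity also
gives $y_1(\alpha)\ge\rho\tau\alpha_0$. Adding these bounds and letting
$\alpha\to\alpha_0$ yields $\rho(1+\tau)\le1$, which contradicts $\rho>\tau$.

\section{Finite injection sets}
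\label{app:finite}

Let $\hat V(\phi)=V_0N^{-1}\sum_s\phi(x_s)$, and let $\hat V^*$ be the
corresponding benchmark. We first bound
$D_\pm=\sup_w\pm[\hat V(\phi^w)-V(\phi^w)]$, using standard results on empirical
averages~\cite{Shalev}.

Write $\phi^w=\min\{1,\sum_ig_i(r_i)\}$, where
$g_i(r)=\min\{1,\sum_jw_{ij}\ind[r\le t_j]\}$ is nonincreasing and takes values
in $[0,1]$. Let $\sigma_s$ be independent uniform random signs. Symmetrization
gives the first inequality below, and the contraction lemma for the
$1$-Lipschitz map $y\mapsto\min(1,y)$ gives the second:
\begin{equation}
\begin{split}
\langle D_\pm\rangle&\le\frac{2V_0}N\Big\langle\sup_w\sum_s\sigma_s\phi^w(x_s)
\Big\rangle\\
&\le\frac{2V_0}N\sum_{i=1}^n\Big\langle\sup_{g_i}\sum_s\sigma_sg_i(r_{i,s})
\Big\rangle\,.
\end{split}
\end{equation}
Each $g_i$ is a convex combination of step functions and the zero function.
After the injections are sorted by $r_i$, the last supremum is therefore at most
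the maximum of a simple random walk $S_0=0,S_1,\ldots,S_N$. By the reflection
principle, this maximum has mean at most $\langle|S_N|\rangle\le\sqrt N$. Hence
$\langle D_\pm\rangle\le2nV_0/\sqrt N$.

Changing one injection changes $D_\pm$ by at most $V_0/N$. McDiarmid's inequality
then gives $\Pr[D_\pm>\langle D_\pm\rangle+V_0y]\le e^{-2Ny^2}$. With probability
at least $1-\delta$, both $D_+$ and $D_-$ are at most the $\epsilon$ of
Eq.~(\ref{eq:finite}).

The derivation in Appendix~\ref{app:lower} applies to the pair $F$ and $\hat V$.
The functional $F$ does not depend on the injections, so the ranking is always
valid. The selections $\phi_\mu$ have the form~(\ref{eq:vote}), and $V^*(\alpha)$
is attained by a selection of that form. When $D_\pm\le\epsilon$,
Eqs.~(\ref{eq:W}) and (\ref{eq:Wfinal}) therefore give
\begin{equation}
V_{\rm c}(\alpha)\ge0.82\,\hat V^*(\alpha)-\epsilon
\ge0.82\,V^*(\alpha)-2\epsilon
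\end{equation}
for all $\alpha>0$. The case $a\equiv0$ is handled as in
Appendix~\ref{app:lower}. This proves Eq.~(\ref{eq:finite}).

\end{document}
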